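# Exact Resonant Localized Modes, With and Without Wings, in Electrical Lattices with Second Neighbor Coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** An electrical lattice with second-neighbor coupling has been observed to carry intrinsic localized modes (ILMs) whose frequency lies inside the linear band and whose wings oscillate. We prove that, at small amplitude, such nanopterons are exact time-periodic solutions of the lossless lattice, with all harmonics retained. We obtain an asymptotic formula for their exponentially small wings and prove that its prefactor is nonzero at the experimental inductance ratios. A single symmetric hump therefore cannot lose its wings. Two humps can: the infinite lattice has exact, exponentially localized ILMs at an infinite sequence of frequencies inside the band. These require no driver, no defect and no tuning of the circuit.

## I. Introduction

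The existence theory of intrinsic localized modes (ILMs), or discrete breathers, rests on a nonresonance condition: no harmonic of the mode should meet the linear spectrum [1,2]. When it fails, one expects a nanopteron, a core accompanied by small undamped wings [3]. Second-neighbor coupling leads naturally to this situation, because it can turn the zone boundary (ZB) into a local minimum in the interior of the band, as was noticed in spin chains [4].

Chen, Abdoulkary, Kevrekidis and English [5] observed such resonant ILMs in a driven electrical lattice. For the lossless model they computed profiles in the rotating wave approximation and found that these radiate and decay. They concluded that ZB ILMs are always resonant with a plane wave. They did not establish exact solutions, with or without driving, or determine the size of the wings.

Exponentially small wings have been treated rigorously for reversible differential equations [6], traveling waves in dimer chains [7] and Klein–Gordon fields [8]. Their amplitude involves a Stokes constant, whose nonvanishing in a given model is a separate and often difficult problem. Nonlinear Schrödinger lattices with second neighbors have been studied by asymptotic and numerical methods [9]. Localized states inside a lattice band have been obtained at special parameters of a two-field model [10] and with a designed inhomogeneous potential [11]. For fourth-order differential equations, wings are known to cancel when the core has several nearest complex singularities [12], or at zeros of the Stokes constant [13].

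In this paper we treat the homogeneous lossless lattice of Ref. [5] at fixed inductances. We construct exact nanopterons, determine their wings, and prove that the Stokes constant is positive in a range that contains the experiment. We then construct exact resonant ILMs with no wings at all. To our knowledge, these results are new.

Two ideas come from earlier formal work. Akylas and Yang [14] computed wings from a Volterra equation in wavenumber space. Calvo and Akylas [15] predicted bound states of weakly nonlocal solitary waves in continuum models; Ref. [16] proves related cascades near an existing homoclinic loop. Here both ideas are made rigorous for a lattice with infinitely many coupled time harmonics. The positivity proof must also handle the fact that these harmonics enter with competing signs. No numerical computation is used.

## II. The System and Theoretical Model

The scaled charges of the lossless lattice obey [5]

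$$\ddot q+K\big(q+\tfrac12q^2\big)=0,\tag{1}$$

$$(KV)_n=V_n+\gamma(2V_n-V_{n+1}-V_{n-1})+\delta(2V_n-V_{n+2}-V_{n-2}),$$

where $\gamma,\delta$ are inductance ratios and dots are derivatives in the scaled time $\tau$. The squared linear frequency is $K(k)=1+4\gamma\sin^2(k/2)+4\delta\sin^2k$. Its ZB value is $\Omega^2=1+4\gamma$. We assume throughout that

$$\gamma>0,\qquad B:=4\delta-\gamma>0,\qquad K_{\max}=\Omega^2+\frac{B^2}{4\delta}<4\Omega^2.\tag{2}$$

The second condition makes the ZB a local minimum. The third puts the overtones above the band.

We parametrize frequencies just below $\Omega$ by $\omega^2=K(\pi+i\varepsilon)=\Omega^2-B\varepsilon^2+O(\varepsilon^4)$. Then

$$K(\pi+\kappa)-\omega^2=4\delta(\cosh\varepsilon-\cos\kappa)(\cos\kappa-\cos\kappa_\varepsilon),\qquad \cos\kappa_\varepsilon=\frac{\gamma}{2\delta}-\cosh\varepsilon.\tag{3}$$

Thus $\omega$ is the frequency of the plane wave with wavenumber $\pi-\kappa_\varepsilon$. We have $\kappa_\varepsilon=\kappa_*+O(\varepsilon^2)$ with $0<\kappa_*<\pi$.

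Write $q_n=-\sum_m u_{m,n}e^{im(\omega\tau+\pi n)}$ with real $u_{-m}=u_m$. Equation (1) becomes

$$L_mu_m=\tfrac12\sum_ju_ju_{m-j},\qquad L_m(\kappa)=1-\frac{m^2\omega^2}{K(\kappa+m\pi)}.\tag{4}$$

By (2), for $m\ne\pm1$ the operator $L_m^{-1}$ is a lattice convolution with kernel $O\big((1+m^2)^{-1}e^{-c|n|}\big)$. For small solutions, iteration in $\ell^1$ over $m$ therefore gives these harmonics as convergent power series in $A=u_1$, beginning at second order or higher. What remains is the exact amplitude equation

$$L_1A=F(A)=F_3(A)+F_5(A)+\cdots,\qquad F_3(A)=A\big(1+\tfrac12L_2^{-1}\big)A^2,\tag{5}$$

where

$$F_j(A)(x)=\sum_{\mathbf n\in\mathbb Z^j}\nu_j(\mathbf n)\prod_{i=1}^jA(x+n_i),\qquad \sum_{\mathbf n}|\nu_j(\mathbf n)|e^{c\max|n_i|}\le C^j.\tag{6}$$

These formulas also make sense for $x\in\mathbb R$. The map $F$ is odd and commutes with reflections. On the lattice $F'(A)$ is symmetric, since $L_1-F'(A)$ is a Schur complement of the symmetric linearization of (4).

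The long-wave limit of (5) is $d(\varepsilon^2A-A'')=\beta A^3$. Its localized solution is

$$\Phi_0=\alpha\varepsilon\operatorname{sech}\varepsilon x,\qquad d=\frac B{\Omega^2},\quad \beta=1-\frac1{2(4\Omega^2-1)},\quad \alpha=\sqrt{2d/\beta}.\tag{7}$$

The wings are invisible in this limit. They are governed by

$$L_m^0(\kappa)\,b_m=\tfrac12\sum_jb_j\star b_{m-j},\qquad b_{-m}=b_m,\qquad 0<\kappa<\kappa_*.\tag{8}$$

Here $L_m^0$ is $L_m$ at $\varepsilon=0$, and $(f\star g)(\kappa)=\int_0^\kappa f(t)g(\kappa-t)\,dt$. The same elimination reduces (8) to $L_1^0b=F_\star(b)$ for $b=b_1$. We will show that this equation has exactly one continuous solution with $b=\alpha+O(\kappa^{3/2})$, and that the limit

$$\Theta=\lim_{\kappa\uparrow\kappa_*}L_1^0(\kappa)b(\kappa)\tag{9}$$

exists. This is the Stokes constant of the lattice.

## III. Results and Discussion

Put $\rho=\pi/(2\varepsilon)$ and $a=e^{-\rho\kappa_*}$.

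**Theorem 1.** *The constant $\Theta$ is positive if*

$$K_{\max}\le\tfrac54\Omega^2.\tag{10}$$

*For each $\gamma>0$, the values of $\delta$ allowed by (2) at which $\Theta=0$ are isolated.*

The values $\gamma=1$, $\delta\approx0.7$ of Ref. [5] give $K_{\max}/\Omega^2\approx1.23$, so they satisfy (10).

**Theorem 2.** *Let $\Theta\neq0$, fix $\sigma>0$, and let $\varepsilon$ be sufficiently small.*

*(a) Consider a ring with an even number $N$ of nodes, where $20\varepsilon^{-2}\le N\le\varepsilon^{-3}$ and $|\sin(\kappa_\varepsilon N/2)|\ge\sigma$. Equation (5) has exactly one even solution with $|A_n-\Phi_0(n)|\le\varepsilon^2$ for $|n|\le N/2$. The corresponding solution of (1) satisfies, uniformly for $N/4\le n\le3N/4$,*

$$q_n(\tau)=-\frac{2\pi\Theta\,e^{-\pi\kappa_*/2\varepsilon}}{d\sin\kappa_*\,\sin(\kappa_\varepsilon N/2)}\Big[(-1)^n\cos\big(\kappa_\varepsilon(n-N/2)\big)\cos\omega\tau+o(1)\Big].\tag{11}$$

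*(b) On the infinite lattice, (5) has no even solution with $|A_n-\Phi_0(n)|\le\varepsilon^2e^{-\varepsilon|n|/2}$.*

**Theorem 3.** *Let $\Theta\ne0$. For every sufficiently large integer $j$, Eq. (1) on the infinite lattice has an exponentially localized time-periodic solution whose frequency $\omega_j$ lies inside the linear band, with*

$$\Omega^2-\omega_j^2=\frac{B\kappa_*^2}{2j}\Big[1+O\big(j^{-1/2}\log j\big)\Big].\tag{12}$$

*With the corresponding $\varepsilon$, and with $s=j\pi/\kappa_\varepsilon+O(\varepsilon)$, it satisfies*

$$\Big|q_n(\tau)+2(-1)^n\big[\Phi_0(n-s)-\Phi_0(n+s)\big]\cos\omega_j\tau\Big|\le C\varepsilon^2e^{-\varepsilon(|n|-s)_+/2}.\tag{13}$$

For $\gamma=1$, $\delta=0.7$, the wings in (11) scale as $e^{-2.92/\varepsilon}$, and (12) gives $\omega_j^2\approx5-3.12/j$.

Section A constructs a core that solves (5) up to an exponentially small force. Section B evaluates that force and proves Theorem 1. Sections C and D prove Theorems 2 and 3.

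### A. The core of the mode

Let $h(x)=\sqrt\pi\,\varepsilon e^{-\varepsilon^2x^2/4}$, so that $\int h=2\pi$, and let $\varphi(x)=2h(x)\cos\kappa_\varepsilon x$.

**Proposition.** *For small $\varepsilon$ there are real even functions $\Phi,Y$ on $\mathbb R$ and a real number $r$, depending continuously on $\varepsilon$, such that*

$$L_1\Phi-F(\Phi)=-r\varphi-Y,\qquad r=(\Theta+o(1))\,a,\tag{14}$$

$$|\Phi-\Phi_0|+\varepsilon^{-1}|\Phi'-\Phi_0'|\le C\varepsilon^{5/2}e^{-\varepsilon|x|},\qquad |Y|+|Y'|\le e^{-(\pi-o(1))\rho}e^{-\varepsilon|x|}.\tag{15}$$

*For each $\eta>0$, the Fourier transforms of $\Phi$, $r\varphi$ and $Y$ are $O(e^{-(1-\eta)\rho|\kappa|})$ as $\varepsilon\to0$.*

We prove everything here except the formula for $r$.

**Step 1: a modified equation.** We use the convention $f(x)=\int\hat f(\kappa)e^{i\kappa x}d\kappa$, and write $k=|\operatorname{Re}\kappa|$ and $\langle k\rangle=\varepsilon+k$. Then

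$$\hat\Phi_0=\tfrac\alpha2\operatorname{sech}\rho\kappa,\qquad \hat\varphi=e^{-(\kappa-\kappa_\varepsilon)^2/\varepsilon^2}+e^{-(\kappa+\kappa_\varepsilon)^2/\varepsilon^2}.$$

The symbol $L_1$ vanishes at $\pm i\varepsilon$, at $\pm\kappa_\varepsilon$, and at their translates by multiples of $2\pi$. To remove the translates, put

$$Q=(\kappa^2+\varepsilon^2)(\kappa_\varepsilon^2-\kappa^2),\quad \chi=\frac{L_1}Q,\quad w=\frac{\cosh\rho\kappa}{\cosh\rho\pi},\quad \tilde L=Q(\chi+w).$$

For $|\operatorname{Im}\kappa|\le3\varepsilon/2$ we have $|\chi+w|\ge c(1+|w|)$. Indeed, fix $k_1\in(\pi,2\pi-\kappa_*)$. For $k\le k_1$, $\chi$ is within $O(\varepsilon)$ of a positive function, while $w$ is either exponentially small or has $|\arg w|\le3\pi/4+o(1)$. For $k\ge k_1$, $\chi$ is bounded and $w$ is exponentially large. Note also that $\tilde L=d(\kappa^2+\varepsilon^2)\big(1+O(\langle k\rangle^2)\big)$ for $k\le\kappa_*/2$.

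We will solve

$$\hat\Phi=\mathcal G\,\widehat{F(\Phi)},\qquad \mathcal Gf=\frac{f-f(\kappa_\varepsilon)\hat\varphi/\hat\varphi(\kappa_\varepsilon)}{\tilde L}.\tag{16}$$

This gives the equation in (14), with $r=\widehat{F(\Phi)}(\kappa_\varepsilon)/\hat\varphi(\kappa_\varepsilon)$ and $\hat Y=w\big(\widehat{F(\Phi)}-r\hat\varphi\big)/(\chi+w)$.

**Step 2: weights.** Let $M$ be large. Until $M$ is fixed in Step 4, constants are independent of $M$, provided $\varepsilon\le\varepsilon_0(M)$. Define

$$U=e^{-\rho k},\qquad E=e^{-\rho k+Mk+(k-\kappa_\varepsilon)_+/\sqrt\varepsilon},\qquad E_p=\langle k\rangle^pE,$$

$$Z=E_{7/2},\qquad W=\frac{E_{3/2}}{(1+k)^3(\varepsilon+|k-\kappa_\varepsilon|)}.$$

We work with even functions that are analytic in the strip $|\operatorname{Im}\kappa|<\varepsilon/2$, continuous on its closure, and real on $\mathbb R$. The norms are $\|f\|_W=\sup|f|/W$ and $\|f\|_Z=\sup|f|/Z$. In this strip $|\hat\Phi_0|\le CU$.

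The bound on $\chi+w$ and the maximum principle on the disc $|\kappa-\kappa_\varepsilon|\le\varepsilon/2$ give

$$|\mathcal Gf|\le C(1+k)^{-1}W\,\|f\|_Z.\tag{17}$$

The estimate at $\kappa$ uses $f$ only at $\kappa$ and on that disc.

Up to constants, $W$ equals $W_r+W_s$, where

$$W_r=\frac{E_{3/2}}{(1+k)^4},\qquad W_s=\frac{E\,\mathbf 1_{|k-\kappa_\varepsilon|\le\kappa_*/4}}{\varepsilon+|k-\kappa_\varepsilon|}.$$

**Lemma 1.** *Let $*$ denote convolution on $\mathbb R$.*

*(a) For $p,p'\ge0$,*
$$E_p*E_{p'}\le CE_{p+p'+1},\qquad U*E_p\le C\min(\langle k\rangle,M^{-1})E_p,\qquad W_r*E_p\le CE_p.$$

*(b) For $0<p\le p'$, $W_s*E_p\le CE_{p'}$. If $W_s$ is restricted to $|k-\kappa_\varepsilon|\le\eta$, the constant is $O(\eta^p)+o(1)$. Moreover, $W_s*W_s=o(1)Z$.*

*Proof.* Take $\kappa\ge0$ and put $J=E(t)E(\kappa-t)/E(\kappa)$. If $t$ is at distance $y>0$ from $[0,\kappa]$, then $J\le e^{-\rho y}$. If $t\in[0,\kappa]$, then $J=e^{-g/\sqrt\varepsilon}$ with

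$$g=(\kappa-\kappa_\varepsilon)_+-(t-\kappa_\varepsilon)_+-(\kappa-t-\kappa_\varepsilon)_+\ge0.$$

Part (a) follows, because $U\le e^{-Mk}E$ and $W_r/E$ is integrable.

For (b), let $t$ lie in the support of $W_s$. Then $J\le e^{-c\rho}$ unless $t>0$ and $\kappa\ge\kappa_*/2$. In that remaining case put $u=\kappa-t$ and $z=(\kappa_\varepsilon-t)_+$. For $u>z$ we have $g\ge\min(u-z,\kappa_*/2)$. Hence, for all $u$,

$$(\varepsilon+|u|)^pJ\le C\big[(\varepsilon+z)^p+\varepsilon^{p/2}\big]\langle\kappa\rangle^p.$$

Dividing by $\varepsilon+|t-\kappa_\varepsilon|$ and integrating gives the constant $O(\eta^p)+O(\varepsilon^{p/2}|\log\varepsilon|)$. In $W_s*W_s$, we have $J\le e^{-c/\sqrt\varepsilon}$ throughout. ∎

The lemma shows that $U*Z\le CZ/M$ and $W*Z\le CZ$. It also bounds by $CZ$ every triple convolution of $U$'s and $W$'s that contains a $W$. Since $U*U\le C\langle k\rangle U\le CM^{-1/2}E_{1/2}$, it gives in addition

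$$U*U*W_r\le CM^{-2}E_{3/2},\qquad U*U*W_s\le CM^{-1/2}Z.\tag{18}$$

By (6), the transform of $F_j$ is majorized by $C^j$ times the convolution of the majorants of its arguments. In $F_3$, the symbol $1+\frac12L_2^{-1}$ equals $\beta+O(\min(1,\langle k\rangle^2))$. We conclude that, for $\|\hat v\|_W\le\vartheta$ with $\vartheta$ small,

$$\begin{aligned}\big\|[F(\Phi_0)-\beta\Phi_0^3]^\wedge\big\|_Z&\le CM^{-1/2},\\ \big\|[F'(\Phi_0+v)z-3\beta\Phi_0^2z]^\wedge\big\|_Z&\le C(M^{-1/2}+\vartheta)\|\hat z\|_W.\end{aligned}\tag{19}$$

In the first line, the cubic correction and the quintic term are $O(\langle k\rangle^4U)$. In the second, the cubic correction at $v=0$ is majorized by $U*(\langle k\rangle^2(U*W_r))$, $U*U*W_s$ and $W*(\langle k\rangle^3U)$, and cubic terms containing $v$ are $O(\vartheta)Z$. In both lines each further factor contributes $C(M^{-1}+\vartheta)$, so the series converge.

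**Step 3: the linear part.** Put $\mathcal K\hat z=\mathcal G[3\beta\Phi_0^2z]^\wedge$. We claim that $1-\mathcal K$ has a uniformly bounded inverse in the $W$-norm.

The convolution kernel is $3dt/\sinh\rho t\le6d(\varepsilon+|t|)e^{-\rho|t|}$. The key identity is

$$\frac6{k^2}\int_0^k(k-t)\,t^{3/2}\,dt=\frac{24}{35}\,k^{3/2}.\tag{20}$$

It shows that $|\mathcal K\hat z|\le\big(\frac{24}{35}+O(k_0+R^{-1})\big)W\|\hat z\|_W$ for $R\varepsilon\le k\le k_0$. For $k\ge k_0$, Eqs. (17) and (18) give the factor $C\big((Mk_0)^{-2}+M^{-1/2}\big)$ instead. Choose $k_0$ small, then $R$ and $M$ large. Then

$$|\mathcal K\hat z|\le\tfrac45W\|\hat z\|_W\qquad\text{for }k\ge R\varepsilon.$$

Suppose that $\|\hat z\|_W=1$ and $(1-\mathcal K)\hat z\to0$ along a sequence with $\varepsilon\to0$ and $M\varepsilon\to0$. The norm must then be carried by $k\le R\varepsilon$. After the scaling $\kappa=\varepsilon\xi$, the functions $\varepsilon^{-3/2}\mathcal K\hat z$ are locally equicontinuous and uniformly exponentially decaying. A subsequence converges to the transform of a nonzero even $L^2$ solution of

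$$-u''+u-6\operatorname{sech}^2(X)\,u=0.\tag{21}$$

This is impossible, since the decaying solutions of (21) are the multiples of the odd function $\operatorname{sech}'X$.

For fixed $\varepsilon$, $\mathcal K$ is compact, because it is smoothing and gains the decay in (17). The Fredholm alternative proves the claim.

**Step 4: solution and decay.** We have $[\beta\Phi_0^3]^\wedge=d(\kappa^2+\varepsilon^2)\hat\Phi_0$. Hence $\mathcal G[\beta\Phi_0^3]^\wedge-\hat\Phi_0$ is $O(\langle k\rangle^2U)$ for $k\le\kappa_*/2$ and $O(e^{-cM})W$ elsewhere. Its $W$-norm is $O(M^{-1/2})$.

By (17), (19) and Step 3, we can now fix $\vartheta$ small and $M$ large so that the contraction principle applies. It gives a unique solution $\Phi=\Phi_0+v$ of (16) with $\|\hat v\|_W\le\vartheta$. Continuity in $\varepsilon$ follows from uniqueness and Montel's theorem. The stated Fourier bounds follow from the weights.

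Each term of $F$ has at least three factors. Shifting three of them by $i\varepsilon/2$ extends our bounds on $\widehat{F(\Phi)}$ to $|\operatorname{Im}\kappa|\le3\varepsilon/2$. In this wider strip, (16) shows that $(\kappa^2+\varepsilon^2)\hat v$ is analytic and $O(\langle k\rangle^2W)$. Therefore

$$|\varepsilon^2v-v''|\le C\varepsilon^{9/2}e^{-3\varepsilon|x|/2}.$$

Convolution with $e^{-\varepsilon|x|}/2\varepsilon$ gives the first bound in (15). The second follows from $|\hat Y|\le C\min(1,e^{-\rho(\pi-k)})(\langle k\rangle^2U+Z)$ in the same strip.

### B. The wing constant

**The limit $\varepsilon\to0$.** Put $b^\varepsilon(\kappa)=e^{\rho\kappa}\hat\Phi(\kappa)$ for real $\kappa$. For $0\le\kappa\le\kappa_\varepsilon$,

$$\Big|b^\varepsilon-\frac\alpha{1+e^{-2\rho\kappa}}\Big|\le\frac{C\langle\kappa\rangle^{3/2}}{\varepsilon+\kappa_\varepsilon-\kappa}.$$

The factor $e^{\rho\kappa}$ passes through convolutions, and negative arguments $t$ carry a factor $e^{-\rho|t|}$. For fixed $\kappa\in(0,\kappa_*)$, Eq. (16) therefore gives $L_1^0b^\varepsilon=F_\star(b^\varepsilon)+o(1)$.

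Take two sequences $\varepsilon,\varepsilon'\to0$ and let $\Delta=\limsup|b^\varepsilon-b^{\varepsilon'}|$. Then $\Delta$ is locally bounded and $O(\kappa^{3/2})$. For $\kappa\le k_0$, Fatou's lemma yields

$$\Delta(\kappa)\le\frac{6+O(k_0)}{\kappa^2}\int_0^\kappa(\kappa-t)\Delta(t)\,dt.$$

By (20), $\Delta=0$ on $(0,k_0]$ for small $k_0$. Beyond $k_0$, $\Delta$ satisfies a linear Volterra inequality with locally bounded kernel. Gronwall's lemma gives $\Delta=0$ up to $\kappa_*$.

Thus $b^\varepsilon$ converges, pointwise and locally in $L^1$, to a solution $b=\alpha+O(\kappa^{3/2})$ of $L_1^0b=F_\star(b)$. The equation makes $b$ continuous, and the same comparison proves its uniqueness.

It remains to evaluate $e^{\rho\kappa_\varepsilon}\widehat{F(\Phi)}(\kappa_\varepsilon)$. The series in $j$ converges uniformly in $\varepsilon$. In each term, arguments within $\eta$ of $\pm\kappa_\varepsilon$ contribute $O(\eta)+o(1)$ by Lemma 1(b), and the rest converges. Since $b=O((\kappa_*-\kappa)^{-1})$, the same splitting shows that $F_\star(b)$ is continuous up to $\kappa_*$. Hence $e^{\rho\kappa_\varepsilon}r\to F_\star(b)(\kappa_*)=\Theta$. As $\rho(\kappa_\varepsilon-\kappa_*)\to0$, the Proposition is proved.

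**Proof of Theorem 1.** Under (10), we have on $(0,\kappa_*)$

$$L_0^0=1,\qquad 0<L_1^0\le\tfrac15,\qquad |L_2^0|^{-1}\le\tfrac5{11},\qquad |L_m^0|^{-1}\le\tfrac5{31}\quad(m\ge3).$$

The symbols with $m\ge2$ are negative, so (8) does not preserve signs. We show instead that the zeroth harmonic dominates the overtones. Put

$$P=b\star b,\qquad T=P\star b,\qquad S_e=\sum_{m=2,4,\dots}|b_m|,\qquad S_o=\sum_{m=3,5,\dots}|b_m|.$$

We claim that, on $(0,\kappa_*)$,

$$0<T\le\tfrac13b,\qquad 0.9P\le b_0\le1.4P,\qquad S_e\le0.375P,\qquad S_o\le0.14T.\tag{22}$$

These hold strictly near $0$. There $b\to\alpha$, $b_0/P\to1$, $S_e/P\le\frac5{22}+o(1)$ and $S_o/T\le\frac5{31}\cdot\frac5{22}+o(1)$.

Suppose that they hold on $(0,\kappa]$. Then $P\star P=b\star T\le P/3$ and $P\star T\le T/3$. Also $T\star T\le P\star P/3$, so

$$D:=S_e\star S_e+S_o\star S_o\le0.148\,P\star P.$$

The equation for $m=0$ gives $|b_0-P-\frac12b_0\star b_0|\le D$. Therefore

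$$P\le b_0\le\big[1+\tfrac13(0.98+0.148)\big]P<1.38P.$$

Summing (8) in absolute value over even $m\ge2$, and over odd $m\ge3$, gives

$$S_e\le\tfrac5{11}\big[\tfrac12P+b_0\star S_e+2b\star S_o+D\big]\le\tfrac5{11}\big[\tfrac12+\tfrac{0.953}3\big]P<0.372P,$$

$$S_o\le\tfrac5{31}\big[2b\star S_e+b_0\star S_o+2S_e\star S_o\big]\le\tfrac5{31}\big[0.75+\tfrac{0.301}3\big]T<0.138T.$$

Finally, the equation for $m=1$ gives

$$\tfrac15b\ge L_1^0b\ge b_0\star b-b\star S_e-S_e\star S_o\ge0.6075\,T.$$

All the inequalities in (22) thus hold strictly at $\kappa$. By continuity, they hold on $(0,\kappa_*)$. The last display then gives $\Theta\ge0.6\liminf_{\kappa\uparrow\kappa_*}T>0$.

For the second assertion, consider the map $z\mapsto F_\star(\alpha+z)/L_1^0-\alpha$ in the norm $\sup|z|(\kappa_*-\kappa)\kappa^{-3/2}e^{-M\kappa}$. The estimates of Sec. III A apply with $\varepsilon=0$ and convolutions over $[0,\kappa]$. The region $k\le R\varepsilon$ is now absent, so the linear part has norm at most $\frac45$, and the map is a contraction on a small ball.

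After the substitution $\kappa=\kappa_*t$, all symbols are holomorphic in $\delta$. The estimates involve only moduli, so they persist for complex $\delta$ near any admissible real value. The iterates converge uniformly, and $\Theta$ is analytic in $\delta$. For fixed $\gamma$, condition (2) defines an interval of $\delta$, and (10) holds near its left end. The zeros of $\Theta$ are therefore isolated. ∎

### C. Exact nanopterons

We return to the lattice and treat three settings together. In each, $f^\sharp$ denotes a superposition of translates of $f$.

- **(R)** Even sequences on the ring of Theorem 2, with $f^\sharp(n)=\sum_lf(n-lN)$.
- **(E)** Even sequences on $\mathbb Z$, with $f^\sharp=f$ and $s=0$.
- **(O)** Odd sequences on $\mathbb Z$, with $f^\sharp=f_+-f_-$ and $f_\pm(n)=f(n\mp s)$. Here we assume that $\varepsilon^4e^{-2\varepsilon s}/a^2$ stays between positive constants, so that $s\asymp\varepsilon^{-2}$.

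Let $\ell(n)$ be the distance to the nearest hump center and put $\mu=e^{-\varepsilon\ell/2}$. Put $\bar\mu=1$ on the ring and $\bar\mu=e^{-\varepsilon(|n|-s)_+/2}$ on $\mathbb Z$. We use the norms $\|f\|_\mu=\sup|f|/\mu$ and $\|f\|=\sup|f|/\bar\mu$. The symbol $\nabla$ denotes the forward difference.

By (3),

$$\frac1{L_1}=1+\frac{c_\varepsilon}{\cosh\varepsilon-\cos\kappa}+\frac{c_\varepsilon}{\cos\kappa-\cos\kappa_\varepsilon},\qquad c_\varepsilon\to\frac1{2d}.$$

Accordingly we set $G=1+c_\varepsilon(G_h+G_o)$, where $G_h$ is convolution with $e^{-\varepsilon|n|}/\sinh\varepsilon$. On the ring, $G_o$ is convolution with

$$\frac{\cos\big(\kappa_\varepsilon(|n|-N/2)\big)}{\sin\kappa_\varepsilon\,\sin(\kappa_\varepsilon N/2)},\qquad |n|\le N,$$

and $G=L_1^{-1}$. On $\mathbb Z$ we define

$$G_of(n)=\frac2{\sin\kappa_\varepsilon}\sum_{l>n}f(l)\sin\kappa_\varepsilon(l-n)$$

for $n\ge0$ in (E) and $n\ge1$ in (O), and extend it by parity. For exponentially decaying $f$, the equation $L_1v=f$ has a decaying solution exactly when

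$$\sum_nf(n)e^{-i\kappa_\varepsilon n}=0,\tag{23}$$

and that solution is $Gf$.

The kernels give

$$\|G_hf\|_\mu+\varepsilon^{-1}\|\nabla G_hf\|_\mu+\varepsilon^{-1}\|G_of\|\le C\varepsilon^{-2}\|f\|_\mu,\qquad \|Gf\|\le C\varepsilon^{-3}\|f\|.\tag{24}$$

Applied to $\varphi^\sharp$, the multiplier $\cosh\varepsilon-\cos\kappa$ gives $(\cosh\varepsilon-\cos\kappa_\varepsilon)\varphi^\sharp+O(\varepsilon^2)\mu$. Hence $G_h\varphi^\sharp=O(1)\mu$ and $\nabla G_h\varphi^\sharp=O(\varepsilon)\mu$.

Write $A=A_0+v$ with $A_0=\Phi^\sharp$. We solve

$$v=Gf,\qquad f=F(A_0+v)-L_1A_0+\lambda\psi.\tag{25}$$

In (R) and (E) the term $\lambda\psi$ is absent. In (O) we take

$$\psi=\varepsilon^2\big[\operatorname{sech}'\varepsilon(n-s)+\operatorname{sech}'\varepsilon(n+s)\big]$$

and impose $\langle\psi,v\rangle=0$, where the bracket is the $\ell^2$ product.

**Lemma 2.** *Equation (25) has a unique solution with $\|v\|+|\lambda|\le2\varepsilon^2$. It depends continuously on $\varepsilon$ and $s$, and satisfies $\|v\|+|\lambda|\le Ca$. Moreover,*

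$$f=r\varphi^\sharp+O(\varepsilon^2a)\mu+O(a^3)\bar\mu,\qquad v=c_\varepsilon rG_o\varphi^\sharp+v_h+O(\varepsilon a)\bar\mu,\tag{26}$$

*where $v_h=O(a)\mu$ and $\nabla v_h=O(\varepsilon a)\mu$.*

*Proof.* By (14), $F(A_0)-L_1A_0=r\varphi^\sharp+Y^\sharp+I$, with $I=F(A_0)-F(\Phi)^\sharp$. By (6) and (15), $\|I\|_\mu$ is $O(\varepsilon^3e^{-\varepsilon N})$ in (R), zero in (E), and $O(\varepsilon^3e^{-2\varepsilon s})$ in (O). Since $\kappa_*<\pi$, both $I$ and $Y^\sharp$ are exponentially smaller than $a$. Thus $G$ maps this residual to a sequence of norm $O(a)$.

Next consider the linear problem $v-G(F'(A_0)v+\lambda\psi)=g$, with the constraint in (O). It is Fredholm of index zero, so it suffices to prove $\|v\|+|\lambda|\le C\|g\|$. Suppose instead that $\|v\|+|\lambda|=1$ and $g\to0$ as $\varepsilon\to0$.

We have $\|F'(A_0)v\|_\mu\le C\varepsilon^2$. By (24),

$$v=c_\varepsilon G_h(F'(A_0)v+\lambda\psi)+o(1),$$

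and the first term has differences $O(\varepsilon)$. Hence $F'(A_0)v=3\beta\Phi_0(\ell)^2v+o(\varepsilon^2)\mu$. In the variable $X=\varepsilon(n-s)$, with $s=0$ on the ring, a subsequence converges locally uniformly to a decaying solution of

$$-u''+u-6\operatorname{sech}^2(X)u=(\lambda/d)\operatorname{sech}'X.$$

Testing against $\operatorname{sech}'$ gives $\lambda=0$. Evenness, or the constraint, then gives $u=0$. Therefore $\|F'(A_0)v\|_\mu=o(\varepsilon^2)$ and $v\to0$, a contradiction.

The remainder $F_{\rm rem}(v)=F(A_0+v)-F(A_0)-F'(A_0)v$ is $O(\varepsilon\|v\|^2)\mu+O(\|v\|^3)\bar\mu$. By (24), $GF_{\rm rem}$ has Lipschitz constant $O(\varepsilon)$ on $\|v\|\le2\varepsilon^2$. The contraction principle gives existence, uniqueness and the bound $Ca$.

Substitution in (25) gives (26), with $v_h$ equal to $c_\varepsilon G_h$ applied to the first two terms of $f$. Continuity follows from uniqueness and compactness under pointwise convergence. ∎

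**Proof of Theorem 2.** In (R), Eq. (25) is equivalent to (5). Lemma 2 and (15) therefore give existence and uniqueness.

For $N/4\le n\le3N/4$ we have $\ell\ge5\varepsilon^{-2}$. Since $\pi\kappa_*/2<5$, the term $A_0$ is $o(a)$ there, as are $v_h$ and the other harmonics. Also $\sum\varphi(n)\cos\kappa_\varepsilon n=2\pi+O(\varepsilon)$. Inserting the ring kernel in (26) and using $q_n=-2(-1)^nA_n\cos\omega\tau+o(a)$ gives (11).

A solution as in (b) would satisfy (23) and (25) in the setting (E). It would therefore be the solution of Lemma 2. But (26) gives $\sum f(n)\cos\kappa_\varepsilon n=2\pi r+O(\varepsilon a)$, which is nonzero. This contradicts (23). ∎

### D. Resonant modes without wings

We now prove Theorem 3, working in the setting (O). A solution of (25) solves (5) if $\lambda=0$ and (23) holds. We will meet these two conditions by adjusting $s$ and $\varepsilon$.

**Cancellation of the radiation.** For odd $f$, condition (23) reads $\mathcal R=0$, where (26) gives

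$$\mathcal R:=\sum_nf(n)\sin\kappa_\varepsilon n=4\pi r\sin\kappa_\varepsilon s+O(\varepsilon a).\tag{27}$$

**Balance of forces.** Suppose that $\mathcal R=0$. Then $L_1A-F(A)=\lambda\psi$. Testing against $\Phi_+'$ and using the symmetry of $L_1$ and $F'$, we get

$$\lambda\langle\Phi_+',\psi\rangle=-\langle\Phi_+',r\varphi^\sharp+Y^\sharp\rangle-\langle\Phi_+',I\rangle+\langle(L_1-F'(A_0))\Phi_+',v\rangle-\langle\Phi_+',F_{\rm rem}(v)\rangle.$$

The coefficient of $\lambda$ is positive by (15), and the last term is $O(\varepsilon^2a^2)$. We evaluate the other three terms in turn.

(i) *Pinning by the lattice.* The function $H=\Phi'(r\varphi+Y)$ is odd, so $\hat H(0)=0$. Poisson summation and the Fourier bounds in the Proposition give, for every $\eta>0$,

$$\Big|\sum_nH(n-s)\Big|\le2\pi\sum_{l\ne0}|\hat H(2\pi l)|=O\big(e^{-(1-\eta)2\pi\rho}\big).$$

This is $o(a^2)$ because $\kappa_*<\pi$. The overlap of $\Phi_+'$ with $r\varphi_-+Y_-$ is $O(ae^{-2\varepsilon s})$. The first term is thus $o(a^2)$.

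(ii) *Direct interaction.* The part of $I$ linear in $\Phi_-$ is $-F'(\Phi_+)\Phi_-$. The rest contributes $O(\varepsilon^5se^{-4\varepsilon s})$. Near the right hump, (15) gives $\Phi_-\sim2\alpha\varepsilon e^{-2\varepsilon s}e^{-X}$. Since $\int3\operatorname{sech}^2X\,\operatorname{sech}'X\,e^{-X}dX=2$ and $\beta\alpha^2=2d$,

$$-\langle\Phi_+',I\rangle=(8d\alpha^2+o(1))\,\varepsilon^4e^{-2\varepsilon s}.$$

(iii) *Radiation pressure.* Differentiating (14) gives $(L_1-F'(\Phi_+))\Phi_+'=-r\varphi_+'-Y_+'$. Replacing $F'(A_0)$ by $F'(\Phi_+)$ costs $O(\varepsilon^3e^{-2\varepsilon s}a)$. By (15), the third term is therefore $-r\langle\varphi_+',v\rangle+o(a^2)$.

Summation by parts gives $\langle\varphi_+',v_h\rangle=O(\varepsilon a)$. Put $x=n-s$ and $\mathcal H(x)=\int_x^\infty h$. For $n\ge1$, another summation by parts gives

$$G_o\varphi^\sharp(n)=-\frac{2\mathcal H(x)\sin\kappa_\varepsilon x}{\sin\kappa_\varepsilon}+O(\varepsilon).$$

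Here we use that $2\kappa_*$ is not a multiple of $2\pi$. Moreover, $\varphi'=-2\kappa_\varepsilon h\sin\kappa_\varepsilon x+2h'\cos\kappa_\varepsilon x$ and $\int h\mathcal H=2\pi^2$. Hence

$$\langle\varphi_+',G_o\varphi^\sharp\rangle\to\frac{4\pi^2\kappa_*}{\sin\kappa_*}.$$

By (26), the third term equals $-2\pi^2\kappa_*r^2/(d\sin\kappa_*)+o(a^2)$.

Altogether, wherever $\mathcal R=0$,

$$\lambda\langle\Phi_+',\psi\rangle=8d\alpha^2a^2\Big[\frac{\varepsilon^4e^{-2\varepsilon s}}{a^2}-\Lambda+o(1)\Big],\qquad \Lambda=\frac{\pi^2\kappa_*\Theta^2}{4d^2\alpha^2\sin\kappa_*}>0.\tag{28}$$

The two contributions have opposite signs, so they can balance.

**Solving both conditions.** Put $s=(j\pi+t)/\kappa_\varepsilon$ with $|t|\le1$, and define

$$\Xi_j(\varepsilon)=\varepsilon^4\exp\Big(\frac{\pi\kappa_*}\varepsilon-\frac{2\pi j\varepsilon}{\kappa_\varepsilon}\Big).$$

Then $\varepsilon^4e^{-2\varepsilon s}/a^2=\Xi_j(1+O(\varepsilon))$. Let $\bar\varepsilon=\kappa_*/\sqrt{2j}$. As $j\to\infty$, we have $\Xi_j(\bar\varepsilon/2)\to\infty$ and $\Xi_j(2\bar\varepsilon)\to0$. Hence there is an interval $[\varepsilon_-,\varepsilon_+]\subset[\bar\varepsilon/2,2\bar\varepsilon]$ on which $\Xi_j$ passes from $2\Lambda$ to $\Lambda/2$ while staying between these values.

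Lemma 2 applies on the rectangle $[\varepsilon_-,\varepsilon_+]\times[-1,1]$. By (27), $\mathcal R$ has opposite signs on the sides $t=\pm1$. By (28), at zeros of $\mathcal R$ we have $\lambda>0$ on the side $\varepsilon_-$ and $\lambda<0$ on the side $\varepsilon_+$.

Let $\zeta(\varepsilon)$ be affine with $\zeta(\varepsilon_\mp)=\pm1$. By compactness, for large $C_j$ the function $\lambda+C_j\zeta\mathcal R^2$ has these signs along the whole of both sides. The Poincaré–Miranda theorem gives a common zero of this function and $\mathcal R$. At that point $\mathcal R=\lambda=0$, so $A$ solves (5) exactly.

Equation (27) gives $t=O(\varepsilon)$. The bounds on $\Xi_j$ give $2j\varepsilon^2/\kappa_*^2=1+O(\varepsilon|\log\varepsilon|)$, which is (12). Finally, (13) follows from (15), Lemma 2 and the power series for the other harmonics. ∎

## IV. Conclusions & Future Work

We have shown that the resonant ILMs of the lossless electrical lattice exist as exact solutions, and that their wings obey the law (11). At the experimental inductance ratios the prefactor is positive, so a single symmetric hump of small amplitude must carry wings. Resonance with the band nevertheless does not rule out localization. Two humps of opposite phase cancel each other's outgoing waves and hold each other in place. The result is an infinite sequence of finite-energy ILMs inside the band. For each $\gamma$, these conclusions hold for all $\delta$ in the range (2), with possible isolated exceptions outside the range (10).

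Several questions remain open. Our theorems are asymptotic, with no explicit threshold for $\varepsilon$ or $j$, so they make no quantitative prediction for the 32-node ring of Ref. [5]. We have not addressed stability, or the persistence of these solutions under damping and driving. Continuing the sequence $\omega_j$ toward small $j$ would show whether a mode without wings fits on a laboratory ring. The same method may also apply at the zone center, where the resonance involves the second harmonic.

## References

1. R. S. MacKay and S. Aubry, Nonlinearity **7**, 1623 (1994).
2. S. Flach, Phys. Rev. E **50**, 3134 (1994).
3. J. P. Boyd, *Weakly Nonlocal Solitary Waves and Beyond-All-Orders Asymptotics* (Kluwer, 1998).
4. R. Lai, S. A. Kiselev and A. J. Sievers, Phys. Rev. B **56**, 5345 (1997).
5. X.-L. Chen, S. Abdoulkary, P. G. Kevrekidis and L. Q. English, arXiv:1806.07494.
6. E. Lombardi, *Oscillatory Integrals and Phenomena Beyond all Algebraic Orders*, Lecture Notes in Mathematics 1741 (Springer, 2000).
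7. T. E. Faver and H. J. Hupkes, arXiv:2207.05121.
8. O. M. L. Gomide, M. Guardia, T. M. Seara and C. Zeng, arXiv:2107.14566.
9. C. J. Lustri, I. Aniceto and P. G. Kevrekidis, arXiv:2506.21120.
10. K. Yagasaki, A. R. Champneys and B. A. Malomed, arXiv:nlin/0508022.
11. F. Palmero, M. I. Molina, J. Cuevas-Maraver and P. G. Kevrekidis, arXiv:2108.00193.
12. I. Baldomá, M. Guardia and D. E. Pelinovsky, arXiv:2412.01563.
13. R. Barrio, V. Gelfreich, J. T. Lázaro and J. R. Pacha, arXiv:2611.18102.
14. T. R. Akylas and T.-S. Yang, Stud. Appl. Math. **94**, 1 (1995).
15. D. C. Calvo and T. R. Akylas, Physica D **101**, 270 (1997).
16. A. Mielke, P. Holmes and O. O'Reilly, J. Dyn. Differ. Equ. **4**, 95 (1992).
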